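# A Short Proof of the Learning Rate in Privacy-Aware Sequential Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** When agents with Gaussian signals report in sequence, randomizing their reports for privacy can speed up learning. Liu and Rahimian (2025) proved that, under smooth randomized response with privacy parameter $\varepsilon$, the public log-likelihood ratio satisfies $l_n\sim \frac{2}{\varepsilon\sigma^2}\log n$ almost surely. We give a short, self-contained proof. The upper bound holds on every report history. The lower bound follows from Jensen's inequality applied to the supermartingale $e^{-l_n/2}$. The argument needs no prior proof that beliefs converge, no Gaussian tail estimates, and no martingale law of large numbers. It also gives finite-time bounds and an almost-sure error of $O(\log\log n)$. As supplements, we derive the $n^{1/4}$ rate under personalized privacy and the expected stopping times, with their exact constants.

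**Keywords:** sequential learning, privacy-preserving learning, learning rate, Bhattacharyya coefficient

## 1. Introduction

People who decide one after another learn from their predecessors, but each decision reveals less as a consensus forms. With Gaussian signals, the public log-likelihood ratio grows only as $\sqrt{\log n}$ (Hann-Caruthers et al. 2018). Liu and Rahimian (2025), henceforth LR, showed that privacy protection can improve on this. Their protocol flips each recommendation with a probability that decays exponentially in the distance from the signal to the decision threshold. Their main theorem (Theorem 4.7, "Asymptotic Learning Rate under Smooth Randomized Response") states that the growth is then logarithmic and identifies the constant.

The difficulty is that incorrect reports never cease. Each one lowers the log-likelihood ratio by an amount that does not vanish, so beliefs never settle into a deterministic recursion. We show that one inequality for the mean of $e^{-l_n/2}$ accounts for all of these losses.

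### 1.1. Main related work

The sequential learning model is due to Banerjee (1992) and Bikhchandani et al. (1992). Smith and Sørensen (2000) used the likelihood-ratio martingale to prove learning with unbounded signals. Hann-Caruthers et al. (2018) found the speed of learning from the fact that non-private actions are eventually all correct.

The only complete proof of the private rate that we know is that of LR. They first prove that $l_n\to\infty$, and they expand its conditional drift using Gaussian tail bounds. They then bound the conditional variance by the drift and prove a martingale strong law, which makes $l_n$ asymptotic to its accumulated drift. Finally, they solve two perturbed difference inequalities for the accumulated drift.

Our ingredients have well-known antecedents. Square roots of likelihood ratios go back to Bhattacharyya (1943) and Kakutani (1948), and a Bhattacharyya supermartingale is central to Arıkan (2009). Rospuskova (2026) bounds the Bhattacharyya coefficient of action histories in a model of long-lived agents. Recursions of the type $u_{n+1}\le u_n-cu_n^{1+\gamma}$ are a familiar source of polynomial rates in social learning. See Lobel et al. (2009) and, for related estimates with randomly flipped decisions, Zhang et al. (2012). Brandl et al. (2026) also work with the distribution of beliefs in place of their trajectories.

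The pathwise upper bound that we use is due to LR. It appears in their proof that incorrect reports occur infinitely often (Theorem 4.14), although they do not use it for the rate. We reprove it below.

### 1.2. Main contribution

Our contribution is the proof of the lower bound. Put $\beta=\varepsilon\sigma^2/2$ and $Z_n=e^{-l_n/2}$. When $l_n\ge0$, the next report reduces $Z_n$ in expectation by at least a constant times $Z_n^{1+2\beta}$. This loss is convex in $Z_n$, so Jensen's inequality gives a closed recursion for the mean, and no variance has to be estimated. The recursion gives $\mathbb E Z_n=O(n^{-1/(2\beta)})$. Taking logarithms turns this exponent into the exact constant of the theorem, so crude multiplicative estimates suffice.

**Table 1.** Ingredients of the two proofs of the main theorem.

| Task | LR, Appendices G and H | This paper, Appendix A |
|---|---|---|
| Report probabilities | Gaussian tail bounds, expansion of the drift | One dominated limit |
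| $l_n\to\infty$ | Separate theorem, needed as an input | A consequence |
| Fluctuations | Variance bound, martingale series, Kronecker's lemma | Maximal inequality, Borel–Cantelli |
| Rate | Two perturbed inequalities for the random accumulated drift | Two telescoping sums |

Section 2 gives the model, Section 3 states the results, and Section 4 concludes. Appendix A is the entire proof of the main theorem. Appendices B and C prove the supplementary results and are not needed for it.

## 2. A Model of Sequential Learning with Privacy

The state $\theta$ is uniform on $\{-1,+1\}$. Given $\theta$, the private signals $s_1,s_2,\dots$ are independent with law $\mathcal N(\theta,\sigma^2)$. We write $\mathbb P_\pm$ and $\mathbb E_\pm$ for probability and expectation given $\theta=\pm1$.

Agent $n$ releases a report $x_n\in\{-1,+1\}$. The public log-likelihood ratio after the history $h_n=(x_1,\dots,x_n)$ is
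$$
l_n=\log\frac{\mathbb P_+(h_n)}{\mathbb P_-(h_n)},\qquad l_0=0 .
$$
Agent $n+1$ recommends the sign of $y=s_{n+1}+\sigma^2l_n/2$, which is the state she considers more likely.

**Definition 2.1 (Smooth Randomized Response, from LR).** For $\varepsilon>0$, the protocol flips the recommendation with probability $\frac12e^{-\varepsilon|y|}$. The report is therefore $-1$ with probability
$$
Q_\varepsilon(y)=\begin{cases}\frac12e^{-\varepsilon y},& y\ge0,\\[2pt] 1-\frac12e^{\varepsilon y},& y<0.\end{cases}
$$

Under *homogeneous privacy*, all agents use the same $\varepsilon$, and we put $Q=Q_\varepsilon$ and $\beta=\varepsilon\sigma^2/2$. Under *personalized privacy*, the agents' parameters are unobserved and uniform on $[0,1]$, independent of one another, the signals, and the state. We then put $Q=\int_0^1Q_\varepsilon\,d\varepsilon$.

In either case, the probability of a negative report at belief $l$ in state $\theta$ is
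$$
q_\theta(l)=\mathbb E_\theta\,Q(s_1+\sigma^2l/2). \tag{1}
$$
By Bayes' rule,
$$
l_{n+1}-l_n=\log\frac{1-q_+(l_n)}{1-q_-(l_n)}\ \text{ if }x_{n+1}=+1,\qquad
l_{n+1}-l_n=\log\frac{q_+(l_n)}{q_-(l_n)}\ \text{ if }x_{n+1}=-1. \tag{2}
$$

## 3. Learning Efficiency with Continuous Signals

### 3.1. Main Result for Homogeneous Privacy

The first assertion below is the main theorem of LR. The remaining assertions are refinements that come with our proof.

**Theorem 3.1 (Learning Rate under Smooth Randomized Response).** *Fix $\varepsilon,\sigma\in(0,\infty)$. Under homogeneous privacy, conditional on $\theta=+1$,*
$$
l_n\sim\frac{2}{\varepsilon\sigma^2}\log n\qquad\text{almost surely.}
$$
*More precisely, there are $M,\kappa>0$, depending only on $\varepsilon$ and $\sigma$, such that for all $n\ge0$ and $t>0$,*
$$
l_n\le\beta^{-1}\log(1+Mn)\quad\text{on every history}, \tag{3}
$$
$$
\mathbb P_+\Big(\inf_{m\ge n}l_m<\beta^{-1}\log(1+\kappa n)-t\Big)\le e^{-t/2}. \tag{4}
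$$
*Moreover, $l_n=\beta^{-1}\log n+O(\log\log n)$ almost surely.*

Asymptotic learning (LR, Theorem 4.6) follows at once. Since $q_+(l)\to0$ as $l\to\infty$, symmetry and bounded convergence give $\mathbb P(x_{n+1}\ne\theta)=\mathbb E_+q_+(l_n)\to0$.

### 3.2. Personalized Privacy and Stopping Times

We next recover Theorem 4.10 of LR. When beliefs grow polynomially, multiplicative constants matter, so we use $e^{\lambda l_n}$ with $\lambda$ near zero. The comparison of $l_n$ with an accumulated drift is taken from LR, and exponential martingales replace their moment estimates.

**Theorem 3.2 (Learning Rate under Personalized Privacy).** *Under personalized privacy, conditional on $\theta=+1$, we have $l_n\sim(32n/\sigma^6)^{1/4}$ almost surely.*

Finally, let $\tau_B=\inf\{n\ge1:|l_n|\ge B\}$ be the number of reports needed to reach the belief threshold $B$. The following asymptotics are from Theorems 4.8 and 4.12 of LR. We keep their optional-stopping scheme and use $Z_n$ to control the time spent at low beliefs, which lets us work under $\mathbb P_+$ alone.

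**Theorem 3.3 (Expected Stopping Times).** *In either state, as $B\to\infty$, we have $\mathbb E_\theta\tau_B\sim e^{\beta B}/K$ under homogeneous privacy, where*
$$
K=\tfrac12e^{-\varepsilon+\varepsilon^2\sigma^2/2}\big[\beta(e^{2\varepsilon}-1)-(1-e^{-2\varepsilon\beta})\big]>0 .
$$
*Under personalized privacy, $\mathbb E_\theta\tau_B\sim\sigma^6B^4/32$.*

## 4. Conclusions

The logarithmic rate rests on two facts about a single report. It raises $e^{\beta l}$ by a bounded amount, and its laws in the two states are at squared Hellinger distance at least $ce^{-\beta|l|}$. Given the symmetry between the states, these facts determine $l_n$ up to an error that is bounded in probability. We have not tried to optimize the $\log\log n$ term in the almost-sure bound.

---

## Appendix A. Proof of Theorem 3.1: Learning Rate under Smooth Randomized Response

The only martingale result used here is the maximal inequality of Ville (1939): a nonnegative supermartingale $(Z_m)$ satisfies $\mathbb P(\sup_{m\ge n}Z_m\ge a)\le\mathbb EZ_n/a$ for every $a>0$.

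**Lemma A.1.** *Under either protocol:*

*(i) the functions $q_\pm$ are continuous, and $0<q_+<q_-<1$;*

*(ii) $q_\theta(-l)=1-q_{-\theta}(l)$, and $\mathbb P_\theta(-h)=\mathbb P_{-\theta}(h)$ for every history $h$.*

*Under homogeneous privacy, in addition:*

*(iii) $e^{\beta l}q_\theta(l)\to\alpha_\theta:=\frac12e^{-\theta\varepsilon+\varepsilon^2\sigma^2/2}$ as $l\to+\infty$.*

*Proof.* Part (i) follows from (1), because $Q$ is continuous and strictly decreasing with values in $(0,1)$, and the two signal laws are translates.

The first identity in (ii) follows from $Q(-y)=1-Q(y)$ and the symmetry of the Gaussian. It says that a report's probability is unchanged when the report, the belief, and the state are all negated. The second identity follows by induction on the length of $h$.

For (iii), note that $Q(y)\le\frac12e^{-\varepsilon y}$ for every real $y$, since $\cosh(\varepsilon y)\ge1$. Thus $e^{\beta l}Q(s+\sigma^2l/2)\le\frac12e^{-\varepsilon s}$, with equality for each fixed $s$ once $l$ is large. Dominated convergence gives the limit $\frac12\mathbb E_\theta e^{-\varepsilon s_1}=\alpha_\theta$. ∎

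*Proof of Theorem 3.1.*

**Step 1: The upper bound.** By (2), a negative report lowers $e^{\beta l}$, and a positive report raises it by
$$
J(l)=e^{\beta l}\left[\left(\frac{1-q_+(l)}{1-q_-(l)}\right)^{\beta}-1\right].
$$
As $l\to+\infty$, (iii) gives $J(l)\to\beta(\alpha_--\alpha_+)$. As $l\to-\infty$, the fraction equals $q_-(-l)/q_+(-l)$ and tends to $\alpha_-/\alpha_+$, so $J(l)\to0$. Being continuous, $J$ is bounded by some $M>0$. Hence $e^{\beta l_n}\le1+Mn$, which is (3).

**Step 2: A recursion for the mean.** Let $Z_n=e^{-l_n/2}$ and $u_n=\mathbb E_+Z_n$. By (2),
$$
\mathbb E_+[Z_{n+1}\mid h_n]=Z_n\big(1-d(l_n)\big), \tag{5}
$$
where
$$
\begin{aligned}
d&=1-\sqrt{q_+q_-}-\sqrt{(1-q_+)(1-q_-)}\\
&=\tfrac12\big(\sqrt{q_-}-\sqrt{q_+}\big)^2+\tfrac12\big(\sqrt{1-q_+}-\sqrt{1-q_-}\big)^2 .
\end{aligned}
$$
By (i), $d>0$, so $Z_n$ is a supermartingale. The first square, multiplied by $e^{\beta l}$, is continuous and positive, and by (iii) it has a positive limit at $+\infty$. So there is $c>0$ with
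$$
d(l)\ge ce^{-\beta l}\qquad\text{for all }l\ge0. \tag{6}
$$

Now $u_n=\sum_h\sqrt{\mathbb P_+(h)\mathbb P_-(h)}$, where the sum is over histories of length $n$. By (ii), replacing $h$ by $-h$ preserves the summand and negates $l_n$. The histories with $l_n\ge0$ therefore contribute at least half of the sum:
$$
\mathbb E_+\big[Z_n\mathbf 1_{\{l_n\ge0\}}\big]\ge u_n/2 .
$$
Since $e^{-\beta l_n}=Z_n^{2\beta}$, we obtain from (5), (6), and Jensen's inequality that
$$
u_n-u_{n+1}\ \ge\ c\,\mathbb E_+\Big[\big(Z_n\mathbf 1_{\{l_n\ge0\}}\big)^{1+2\beta}\Big]\ \ge\ c\,(u_n/2)^{1+2\beta}.
$$
By convexity of $u\mapsto u^{-2\beta}$,
$$
u_{n+1}^{-2\beta}-u_n^{-2\beta}\ \ge\ 2\beta\,u_n^{-1-2\beta}(u_n-u_{n+1})\ \ge\ \beta c\,4^{-\beta}=:\kappa .
$$
Summing from $u_0=1$ gives $u_n\le(1+\kappa n)^{-1/(2\beta)}$.

**Step 3: The lower bound.** By Step 2, the event in (4) implies $\sup_{m\ge n}Z_m\ge e^{t/2}u_n$. The maximal inequality therefore gives (4).

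Take $n=2^k$ and $t=3\log k$ for $k\ge2$. The bounds $k^{-3/2}$ are summable, so by the Borel–Cantelli lemma almost surely only finitely many of these events occur. Choosing $k=\lfloor\log_2m\rfloor$, we get, almost surely for all large $m$,
$$
l_m\ \ge\ \beta^{-1}\log(\kappa m/2)-3\log\log_2m .
$$
Together with (3), this gives $l_m=\beta^{-1}\log m+O(\log\log m)$, where $\beta^{-1}=2/(\varepsilon\sigma^2)$. ∎

## Appendix B. Proof of Theorem 3.2: Learning Rate under Personalized Privacy

Identity (5) holds under either protocol, and by Lemma A.1 the function $d$ is continuous, positive, and even. Taking expectations in (5) and summing gives
$$
\mathbb E_+\sum_{n\ge0}Z_n\,d(l_n)\le1. \tag{7}
$$
Put $H=8/\sigma^6$. Write $\Delta=l_{n+1}-l_n$, and let $\mathbb E^l$ denote expectation over the next report at belief $l$ in state $+1$.

**Lemma B.1.** *Under personalized privacy, as $l\to+\infty$, both possible values of $\Delta$ tend to zero, and for every $C^2$ function $\varphi$ on $(0,\infty)$,*
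$$
l^3\big(\mathbb E^l\varphi(e^{-\Delta})-\varphi(1)\big)\to H\varphi''(1).
$$

*Proof.* We have $Q(y)=(1-e^{-y})/(2y)$ for $y>0$. Also, $f(y):=-Q'(y)=\frac12\int_0^1\varepsilon e^{-\varepsilon|y|}d\varepsilon$ for all $y$. Hence $yQ(y)$ and $y^2f(y)$ both tend to $\frac12$ as $y\to+\infty$, and for all real $y$,
$$
Q(y)\le\frac1{1+\max(y,0)},\qquad f(y)\le\frac1{1+y^2}.
$$
For $z>0$ and real $s$, it follows that $zQ(s+z)\le1+|s|$ and $z^2f(s+z)\le2(1+s^2)$.

Let $z=\sigma^2l/2$ and $\xi\sim\mathcal N(0,\sigma^2)$. Dominated convergence gives
$$
zq_\pm(l)\to\tfrac12,\qquad z^2\big(q_-(l)-q_+(l)\big)=\int_{-1}^1\mathbb E\big[z^2f(v+\xi+z)\big]\,dv\to1 .
$$
Thus both values of $r=e^{-\Delta}$ tend to $1$. Moreover,
$$
\mathbb E^lr=1,\qquad \mathbb E^l(r-1)^2=\frac{(q_--q_+)^2}{q_+(1-q_+)}\sim\frac2{z^3}=\frac{2H}{l^3}.
$$
A second-order Taylor expansion of $\varphi$ at $1$ completes the proof. ∎

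*Proof of Theorem 3.2.* All statements hold $\mathbb P_+$-almost surely. The nonnegative supermartingale $Z_n$ has a finite limit. If that limit were positive, $Z_nd(l_n)$ would have a positive limit, contrary to (7). Hence $l_n\to+\infty$.

For rational $\lambda$, put $\Lambda_\lambda(l)=\log\mathbb E^le^{\lambda\Delta}$. The process $\exp\big(\lambda l_n-\sum_{k<n}\Lambda_\lambda(l_k)\big)$ is a nonnegative martingale, so its paths are bounded:
$$
\lambda l_n\le\sum_{k<n}\Lambda_\lambda(l_k)+O(1). \tag{8}
$$
Let $A_n=\sum_{k<n}H(1+|l_k|)^{-3}$. Lemma B.1 with $\varphi(r)=r^{-\lambda}$ gives
$$
\frac{\Lambda_\lambda(l_k)}{A_{k+1}-A_k}\to\lambda(\lambda+1).
$$
Since $l_n\to\infty$, (8) with $\lambda=1$ forces $A_n\to\infty$. Dividing (8) by $A_n$ then gives $\limsup_n\lambda l_n/A_n\le\lambda(\lambda+1)$. Dividing by $|\lambda|$ and letting $\lambda\to0$ from each side shows that $l_n\sim A_n$.

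Consequently $A_{n+1}-A_n\sim HA_n^{-3}$, so $A_{n+1}^4-A_n^4\to4H$. Summing gives $l_n\sim A_n\sim(4Hn)^{1/4}=(32n/\sigma^6)^{1/4}$. ∎

## Appendix C. Proof of Theorem 3.3: Expected Stopping Times

By Lemma A.1(ii), we may take $\theta=+1$. Under homogeneous privacy, let $V(l)=e^{\beta l}$ and $\gamma=K$. This constant is positive because $\beta(e^{2\varepsilon}-1)>2\varepsilon\beta>1-e^{-2\varepsilon\beta}$. Under personalized privacy, let $V(l)=\max(l,0)^4$ and $\gamma=4H$. In both cases we must show that $\mathbb E_+\tau_B\sim V(B)/\gamma$.

**Step 1: The drift.** We claim that the continuous function $g(l)=\mathbb E^lV(l+\Delta)-V(l)$ is bounded and tends to $\gamma$ at $+\infty$.

In the homogeneous case,
$$
g(l)=(1-q_+)J(l)+e^{\beta l}q_+\big[(q_+/q_-)^\beta-1\big].
$$
This tends to $0$ at $-\infty$ and to $\beta(\alpha_--\alpha_+)-\alpha_+(1-e^{-2\varepsilon\beta})=K$ at $+\infty$.

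In the personalized case, Lemma B.1, symmetry, and continuity give a uniform bound $|\Delta|\le b$. Hence $g(l)=0$ for $l<-b$. As $l\to+\infty$, Lemma B.1 with $\varphi(r)=-\log r$ and $\varphi(r)=(\log r)^2$ gives
$$
g(l)=4l^3\,\mathbb E^l\Delta+O\big(l^2\,\mathbb E^l\Delta^2\big)\to4H .
$$

**Step 2: Time spent at low beliefs.** For $R>0$, let $N_R(B)$ be the expected number of times $0\le n<\tau_B$ at which $l_n\le R$. By (7),
$$
N_R(B)\le\max_{-B\le l\le R}\frac{e^{l/2}}{d(l)} .
$$
Taking $R=B$ shows that $\mathbb E_+\tau_B<\infty$.

Now fix $R$. In the homogeneous case, (6) and the evenness of $d$ give
$$
N_R(B)\le c^{-1}\max\{e^{(\beta+1/2)R},\,e^{(\beta-1/2)B}\}.
$$
In the personalized case, Lemma B.1 with $\varphi(r)=\sqrt r$ gives $d(l)\sim H/(4|l|^3)$ as $|l|\to\infty$, so $N_R(B)$ is bounded in $B$. In both cases $N_R(B)=o(V(B))$.

**Step 3: Optional stopping.** The maximal inequality for $Z_n$ gives $\mathbb P_+(l_{\tau_B}\le-B)\le e^{-B/2}$. Also, $V(l_{\tau_B})$ is at most $e^{\beta B}+M$ in the homogeneous case and at most $(B+b)^4$ in the personalized case. Hence $\mathbb E_+V(l_{\tau_B})\sim V(B)$.

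The function $g$ and the process $V(l_{n\wedge\tau_B})$ are bounded, and $\tau_B$ is integrable. Optional stopping therefore gives
$$
\mathbb E_+V(l_{\tau_B})-V(0)=\mathbb E_+\sum_{n<\tau_B}g(l_n).
$$
Given $\delta\in(0,\gamma)$, choose $R$ so that $|g-\gamma|\le\delta$ on $(R,\infty)$. By Step 2,
$$
\big|V(B)-\gamma\,\mathbb E_+\tau_B\big|\le\delta\,\mathbb E_+\tau_B+o(V(B)).
$$
All limit points of $\mathbb E_+\tau_B/V(B)$ thus lie between $1/(\gamma+\delta)$ and $1/(\gamma-\delta)$. Letting $\delta\downarrow0$ completes the proof. ∎
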